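\documentclass[10pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Col}{Col}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tup}[1]{\langle#1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\begin{document}
\title[A simpler model for the destructible tree property]{A simpler model for the destructible tree property at \texorpdfstring{$\aleph_{\omega+1}$}{aleph omega plus 1}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
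We give a simpler proof of a theorem of Hayut and Magidor: from infinitely many supercompact cardinals one can force that $\aleph_{\omega+1}$ has the tree property while $\Col(\omega,\omega_1)$ adds a special $\aleph_{\omega+1}$-Aronszajn tree. After Laver's preparation, the model is obtained by one explicit $\sigma$-closed forcing. Neither a special choice of $\aleph_1$ nor the narrow system property is needed.
\end{abstract}
\maketitle

\section{Introduction}
Let $\lambda$ be a regular cardinal. A \emph{$\lambda$-tree} is a tree of height $\lambda$ whose levels have size less than $\lambda$. It is \emph{Aronszajn} if no branch meets all of its levels, and $\lambda$ has the \emph{tree property} if no $\lambda$-tree is Aronszajn. A $\mu^+$-tree is \emph{special} if it is a union of $\mu$ antichains.

The tree property holds at $\aleph_0$ (K\H{o}nig) and fails at $\aleph_1$ (Aronszajn). Its consistency at $\aleph_{\omega+1}$ was established by Magidor and Shelah \cite{MS}, and Sinapova \cite{Sinapova} and Neeman \cite{Neeman} obtained it from supercompact cardinals $\kappa_0<\kappa_1<\cdots$. The constructions of \cite{MS} and \cite{Neeman} collapse a carefully chosen singular cardinal to $\omega$, so that its successor becomes $\aleph_1$. Later constructions, such as \cite{GH} and \cite{Adkisson}, rely on the same device.

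Hayut and Magidor \cite{HM}, extending a result of Cummings, Foreman and Magidor \cite{CFM} on weak square, proved that the tree property at $\aleph_{\omega+1}$ can be destroyed by $\Col(\omega,\omega_1)$. They add a partial square, collapse the cardinals between the $\kappa_n$, and prove the narrow system property in the resulting model. Then they show that for some $\rho<\kappa_0$ the further forcing $\Col(\omega,\rho^{+\omega})\times\Col(\rho^{+\omega+1},{<}\kappa_0)$ gives the tree property. To find $\rho$, they assume that each of these forcing notions has a name for an Aronszajn tree, force over a supercompact ultrapower, and merge all the names into one narrow system.

In Section~\ref{sec:model} we reprove their theorem and show that there is nothing to choose: the ordinary collapse $\Col(\omega_1,{<}\kappa_0)$ works. The reason is Lemma~\ref{lem:spine}, a counting argument which narrows a given $\aleph_{\omega+1}$-tree using only an ultrafilter added by $\sigma$-closed forcing. It lets us argue about a single tree in the final model. The second forcing stage, the search for $\rho$ and the systems of relations that kept track of names all disappear, and the branch is found by two applications of the pigeonhole principle (Lemma~\ref{lem:branch}). Supercompactness is used in one lemma, in the same way for every $\kappa_n$.

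As far as we know, Lemma~\ref{lem:spine} is new. Its tree of conditions is modelled on the proof in \cite{MS} that sufficiently closed forcing adds no branch to a tree on the successor of a singular cardinal. The plan of first narrowing the tree and then finding a branch also comes from \cite{MS}. Lemma~\ref{lem:branch} is a short form, for trees, of the branch arguments for systems in \cite{Sinapova, Neeman, LH, HM}, and its use of many mutually generic filters follows \cite{Neeman, HM}. The partial square forcing and Lemma~\ref{lem:square} are taken from \cite{HM} with minor changes; see also \cite{CFM, LH}. We prove all of these lemmas in full.

\section{Preliminaries}
A forcing is \emph{$\nu$-closed} (\emph{$\nu$-directed closed}) if every decreasing sequence (directed set) of fewer than $\nu$ conditions has a lower bound, and $\sigma$-closed means $\omega_1$-closed. Products and powers have full support. For an interval $I$ of ordinals, $\Col(\nu,I)$ is the Levy collapse of the members of $I$ to $\nu$, with conditions of size less than $\nu$. For a set $C$ of ordinals, $\acc C=\{\beta\in C\mid \beta=\sup(C\cap\beta)>0\}$. The $\alpha$-th level of a tree $T$ is $T_\alpha$, and $t\restriction\alpha$ is the member of $T_\alpha$ which is $\leq_T t$.

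We use the following classical results. For (2)--(4) and the basic properties of the Levy collapse, see \cite{CummingsHandbook, Jech}.
\begin{enumerate}
\item (Laver \cite{Laver}; see \cite{Apter} for many cardinals at once.) If $\kappa_0<\kappa_1<\cdots$ are supercompact, then in some forcing extension each $\kappa_n$ is supercompact and remains so after any $\kappa_n$-directed closed forcing.
\item (Easton.) Let $\nu$ be regular and uncountable, $\bP$ be $\nu$-c.c.\ and $\bQ$ be $\nu$-closed. If $G\times H\subseteq\bP\times\bQ$ is generic, then every sequence of ordinals of length less than $\nu$ in $V[G\times H]$ lies in $V[G]$.
\item If $H$ and $H'$ are mutually generic over $W$, then a subset of a member of $W$ which lies in both $W[H]$ and $W[H']$ lies in $W$.
\item (Silver.) Let $j\colon N\to M$ be elementary, $G\subseteq\bP$ be $N$-generic and $H\subseteq j(\bP)$ be $M$-generic. If $j[G]\subseteq H$, then $j$ extends to an elementary embedding of $N[G]$ into $M[H]$.
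\item (Jensen; see \cite[Section 5]{CummingsNotes}.) The principle $\square^*_\mu$ implies that there is a special $\mu^+$-Aronszajn tree. Here $\square^*_\mu$ says that to every limit $\alpha<\mu^+$ one can assign a nonempty family $\cC_\alpha$ of at most $\mu$ clubs of $\alpha$, each of order type at most $\mu$, so that $C\cap\beta\in\cC_\beta$ whenever $C\in\cC_\alpha$ and $\beta\in\acc C$.
\end{enumerate}
If in (5) every $\cC_\alpha$ has size less than $\mu$, the principle is denoted $\square_{\mu,<\mu}$.

\begin{definition}
Let $W$ be a model of ZFC in which $\lambda$ is regular. A \emph{$\nu$-complete $W$-ultrafilter on $\lambda$} is an ultrafilter $U$ on the algebra $\mathcal P(\lambda)\cap W$, possibly outside $W$, such that:
\begin{enumerate}
\item Every member of $U$ is unbounded in $\lambda$.
\item If $\tup{X_i\mid i<\eta}\in W$ is a sequence of members of $U$ and $\eta<\nu$, then $\bigcup_{i<\eta}(\lambda\setminus X_i)\notin U$; that is, $\bigcap_{i<\eta}X_i\in U$.
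\end{enumerate}
A forcing in $W$ \emph{adds} such an ultrafilter if every condition forces that one exists.
\end{definition}

The next notion is a slight variant of one from \cite[Section 3]{MS}.
\begin{definition}
Let $T$ be a $\lambda$-tree and $\theta$ an infinite cardinal. A \emph{spine of width $\theta$} is a sequence of sets $A_\alpha\subseteq T_\alpha$, $\alpha<\lambda$, of size at most $\theta$, such that for all $\alpha<\beta<\lambda$ some member of $A_\alpha$ lies below some member of $A_\beta$.
\end{definition}

\section{Spines and branches}\label{sec:trees}
In this section $W$ is any model of ZFC, $\lambda=\aleph_{\omega+1}^W$, and $T$ is a $\lambda$-tree in $W$. Cardinalities are computed in $W$.

\begin{lemma}\label{lem:spine}
Suppose that a forcing $\bR$ which is $\sigma$-closed in $W$ adds an $\omega_1$-complete $W$-ultrafilter on $\lambda$. Then in $W$ the tree $T$ has a spine of width less than $\aleph_\omega$.
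\end{lemma}
\begin{proof}
Work in $W$. Fix a name $\dot U$ for the ultrafilter, and a node $t_\gamma\in T_\gamma$ for each $\gamma<\lambda$. For $B\subseteq T_\alpha$ in $W$, let
\[[B]=\{\gamma\in[\alpha,\lambda)\mid t_\gamma\restriction\alpha\in B\}.\]
In an extension by $\bR$, call $B$ \emph{large} if $[B]$ belongs to the ultrafilter. For $r\in\bR$, call $B$ \emph{$r$-positive} if some extension of $r$ forces that $B$ is large.

We claim that there are $r\in\bR$ and $k<\omega$ such that
\begin{equation}\label{eq:sat}
\text{no level of $T$ has $\aleph_k$ pairwise disjoint $r$-positive subsets.}\tag{$*$}
\end{equation}
Suppose not. Let $X=\prod_{k<\omega}\omega_k$. We define a condition $r_e$ for every finite initial segment $e$ of a member of $X$, starting from an arbitrary $r_\emptyset$. Given $r_e$, with $e$ of length $k$, the failure of \eqref{eq:sat} provides a level $\alpha_e$, pairwise disjoint sets $B_{e^\frown i}\subseteq T_{\alpha_e}$ for $i<\omega_k$, and conditions $r_{e^\frown i}\leq r_e$ forcing that $B_{e^\frown i}$ is large. There are only $\aleph_\omega$ sequences $e$, so some $\beta<\lambda$ is above every $\alpha_e$.

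For $x\in X$, the conditions $r_{x\restriction k}$ have a lower bound, which forces that the set $\bigcap_{0<k<\omega}[B_{x\restriction k}]$ is in $\dot U$. This set is therefore unbounded, and we pick $\gamma_x\geq\beta$ in it. If $x\neq y$ and $e$ is their longest common initial segment, then $t_{\gamma_x}\restriction\alpha_e$ and $t_{\gamma_y}\restriction\alpha_e$ lie in disjoint sets. So $x\mapsto t_{\gamma_x}\restriction\beta$ is an injection of $X$ into $T_\beta$. But $|X|>\aleph_\omega$ by K\H{o}nig's inequality. This proves the claim.

Fix $r$ and $k$ satisfying \eqref{eq:sat}, and a $W$-generic $H\subseteq\bR$ containing $r$. Each level of $T$ is, in $W$, a countable union of sets of size less than $\aleph_\omega$, and in $W[H]$ one of these sets is large. As $\lambda$ has uncountable cofinality in $W[H]$, there is a cardinal $\theta$ of $W$, with $\aleph_k\leq\theta<\aleph_\omega$, such that unboundedly many levels have a large subset of size at most $\theta$. The projection of a large set to a lower level is large, so every level has such a subset.

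Now choose in $W$, for each $\alpha<\lambda$, a maximal family of pairwise disjoint $r$-positive subsets of $T_\alpha$ of size at most $\theta$, and let $A_\alpha$ be its union. By \eqref{eq:sat}, $|A_\alpha|\leq\theta$. Moreover, $A_\alpha$ is large in $W[H]$. Otherwise, take a large $B\subseteq T_\alpha$ of size at most $\theta$. Then $B\setminus A_\alpha$ is large, hence $r$-positive, contrary to maximality.

So for $\alpha<\beta<\lambda$ there is $\gamma\in[A_\alpha]\cap[A_\beta]$, and $t_\gamma\restriction\alpha\in A_\alpha$ lies below $t_\gamma\restriction\beta\in A_\beta$. Thus $\tup{A_\alpha\mid\alpha<\lambda}\in W$ is a spine.
\end{proof}

\begin{lemma}\label{lem:branch}
Suppose that in $W$ the tree $T$ has a spine of width $\theta<\aleph_\omega$, and let $\tau=\theta^+$. Let $\bQ\in W$ add a $\tau$-complete $W$-ultrafilter on $\lambda$. Suppose that some generic extension $W^*$ of $W$, with no new $\tau$-sequences of ordinals, contains a sequence $\tup{H_\xi\mid\xi<\tau}$ of filters on $\bQ$ which are pairwise mutually generic over $W$. Then $T$ has a cofinal branch in $W$.
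\end{lemma}
\begin{proof}
In $W$, enumerate the sets of the spine as $A_\gamma=\{a_{\gamma,i}\mid i<\theta\}$, allowing repetitions. For $u\in T$ and $i<\theta$ let $X_{u,i}=\{\gamma<\lambda\mid u<_T a_{\gamma,i}\}$. Fix a $\bQ$-name for the ultrafilter, let $U_\xi$ be its value under $H_\xi$, and put
\[b_{\xi,i}=\{u\in T\mid X_{u,i}\in U_\xi\}\in W[H_\xi].\]
This set is closed downwards. It is a chain, since any two of its members lie below a common node $a_{\gamma,i}$.

Work in $W^*$, where $\tau$ is still a cardinal and $\cf\lambda>\tau$. Fix $\alpha<\lambda$. The sets $X_{u,i}$ with $(u,i)\in A_\alpha\times\theta$ cover $\lambda\setminus(\alpha+1)$, so each $U_\xi$ contains one of them. Since $\theta<\tau$, two of the ultrafilters contain the same one. Hence there are $\xi<\eta<\tau$ and $i<\theta$ such that $b_{\xi,i}$ and $b_{\eta,i}$ share a node on level $\alpha$.

Since $\cf\lambda>\tau$, one triple $(\xi,\eta,i)$ serves for unboundedly many $\alpha$. Then $b_{\xi,i}=b_{\eta,i}$ is a cofinal branch. It lies in both $W[H_\xi]$ and $W[H_\eta]$, and so in $W$.
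\end{proof}

\section{Destructible tree property}\label{sec:model}
\begin{theorem}[Hayut--Magidor]\label{thm:main}
If $\tup{\kappa_n\mid n<\omega}$ is an increasing sequence of supercompact cardinals, then in some forcing extension $\aleph_{\omega+1}$ has the tree property and $\Col(\omega,\omega_1)$ forces that there is a special $\aleph_{\omega+1}$-Aronszajn tree.
\end{theorem}
As in \cite{HM}, the collapse will even force $\square_{\aleph_\omega,<\aleph_\omega}$. By Laver's theorem we may assume that in $V$ each $\kappa_n$ remains supercompact after any $\kappa_n$-directed closed forcing. Put $\kappa_{-1}=\omega_1$, $\mu=\sup_n\kappa_n$ and $\lambda=\mu^+$. We will force with $\bS\times\bM$, where
\[\bM=\prod_{n<\omega}\Col(\kappa_{n-1},{<}\kappa_n)\]
and $\bS$ adds a partial square.

\begin{definition}\label{def:S}
A condition in $\bS$ is a sequence $s=\tup{\cC_\alpha\mid\alpha\leq\gamma_s}$, with $\gamma_s<\lambda$, such that for all $\alpha\leq\gamma_s$:
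\begin{enumerate}
\item $\cC_\alpha$ is a family of fewer than $\mu$ clubs of $\alpha$, each of order type less than $\mu$. It is empty unless $\alpha$ is a limit ordinal.
\item $C\cap\beta\in\cC_\beta$ whenever $C\in\cC_\alpha$ and $\beta\in\acc C$.
\item $\cC_\alpha$ is nonempty when $\cf\alpha\geq\kappa_0$.
\end{enumerate}
Stronger conditions are end extensions. A \emph{thread} of $s$ is a closed set of ordinals $t$ with $\max t=\gamma_s$, such that $t\cap\beta\in\cC_\beta$ for all $\beta\in\acc t$.

Let $S\subseteq\bS$ be generic. For $n\geq1$, the forcing $\bT_n\in V[S]$ consists of $\emptyset$ and the threads of size less than $\kappa_n$ of members of $S$, again under end extension. We let $\bT_0$ be the trivial forcing.
\end{definition}

\begin{lemma}\label{lem:square}
The forcing $\bS$ adds no sequences of ordinals of length less than $\mu$, and its generic sequence has length $\lambda$. For $n<\omega$ and $0<\tau<\mu$, the iteration $\bS\ast\bT_n^\tau$ has a dense $\kappa_n$-directed closed subset.
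\end{lemma}
\begin{proof}
A directed subset of $\bS$ is a chain. If it has size less than $\kappa_0$ and no strongest member, then the length $\gamma$ of its union has cofinality less than $\kappa_0$, and we get a lower bound by setting $\cC_\gamma=\emptyset$. So $\bS$ is $\kappa_0$-directed closed, which is the last assertion for $n=0$.

Let $n\geq1$. Let $\bE$ be the set of pairs $(s,\tup{t_\xi\mid\xi<\tau})$ where $s\in\bS$ and each $t_\xi$ is a thread of $s$ of size less than $\kappa_n$, ordered by end extension in every coordinate. Again directed sets are chains. Consider a chain of size less than $\kappa_n$ with no strongest member. Let $\gamma$ be the supremum of its ordinals $\gamma_s$, and let $C_\xi$ be the union of its $\xi$-th threads, a club of $\gamma$ of size less than $\kappa_n$. We get a lower bound by extending the union of the first coordinates with $\cC_\gamma=\{C_\xi\mid\xi<\tau\}$, and taking $C_\xi\cup\{\gamma\}$ as the $\xi$-th thread. So $\bE$ is $\kappa_n$-directed closed.

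Every $s$ has the thread $\{\gamma_s\}$, and if $t$ is a thread of $s$ and $s'\leq s$, then $t\cup\{\gamma_{s'}\}$ is a thread of $s'$. So, below any $s$, we can meet fewer than $\kappa_n$ dense open subsets of $\bS$ one after another along a decreasing sequence in $\bE$, and then take a lower bound. As $n$ is arbitrary, any intersection of fewer than $\mu$ dense open subsets of $\bS$ is dense. Thus $\bS$ adds no sequences of ordinals of length less than $\mu$. It also follows, by induction on $\beta<\lambda$, that $\{s\mid\gamma_s\geq\beta\}$ is dense: append $\emptyset$ at successor steps, and use $\cf\beta<\mu$ at limits.

Finally, $\bE$ is dense in $\bS\ast\bT_n^\tau$. Given a condition, extend its first coordinate to some $s$ which decides the sequence $\tup{t_\xi\mid\xi<\tau}$ and has $\gamma_s$ above all the $t_\xi$. Then add $\gamma_s$ to each $t_\xi$.
\end{proof}

Let $S\times G\subseteq\bS\times\bM$ be generic. Our model is $W=V[S\times G]$. We write $\bM_{<n}$, $G_{<n}$, $\bM_{\geq n}$ and so on for the restrictions to the indicated coordinates. Fix in $V$ a strong limit cardinal $\chi>\lambda$, and let
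\[\bR_n=\Col(\kappa_{n-1},[\kappa_n,\chi))^V,\qquad \bQ_n=\bT_n\times\bR_n.\]
For $0<\tau<\mu$, the power $\bQ_n^\tau=\bT_n^\tau\times\bR_n^\tau$ is always computed in $V[S]$. By Lemma~\ref{lem:square}, its second factor is the same as in $V$.

\begin{lemma}\label{lem:cardinals}
For $n\geq1$ and $0<\tau<\mu$, forcing with $\bQ_n^\tau$ over $W$ adds no sequences of ordinals of length less than $\kappa_{n-1}$. In $W$ we have $\kappa_n=\aleph_{n+2}$ for all $n$, $\mu=\aleph_\omega$ and $\lambda=\aleph_{\omega+1}$.
\end{lemma}
\begin{proof}
An extension of $W$ by $\bQ_n^\tau$ is an extension of $V$ by the product of $\bM_{<n}$, which is $\kappa_{n-1}$-c.c., with
\[(\bS\ast\bT_n^\tau)\times\bR_n^\tau\times\bM_{\geq n},\]
which has a dense $\kappa_{n-1}$-closed subset. By Easton's lemma, its sequences of ordinals of length less than $\kappa_{n-1}$ all lie in $V[G_{<n}]\subseteq W$.

In particular, in $W$ the cardinal $\kappa_{n-1}$ is regular and $\cf\lambda\geq\kappa_{n-1}$, for every $n\geq1$. Since $\mu$ is singular, $\cf^W\lambda>\mu$, so $\lambda$ remains the successor of $\mu$. The forcing $\bS\times\bM$ is $\sigma$-closed and so preserves $\omega_1$, and it collapses the cardinals strictly between $\kappa_{n-1}$ and $\kappa_n$ for every $n<\omega$.
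\end{proof}

\begin{lemma}\label{lem:ultrafilter}
For every $n<\omega$, forcing with $\bQ_n$ over $W$ adds a $\kappa_n$-complete $W$-ultrafilter on $\lambda$.
\end{lemma}
\begin{proof}
Let $K\times L\subseteq\bT_n\times\bR_n$ be $W$-generic, and let $N=V[S\ast K][G_{>n}]$. By Lemma~\ref{lem:square}, $N$ is an extension of $V$ by a $\kappa_n$-directed closed forcing of size less than $\chi$. So in $N$ the cardinal $\kappa_n$ is supercompact, $\cf\lambda\geq\kappa_n$, $\chi$ is a strong limit, and Levy collapses to $\kappa_{n-1}$ are computed as in $V$.

In $N$, use the strong compactness of $\kappa_n$ to extend the filter of cobounded subsets of $\lambda$ to a $\kappa_n$-complete ultrafilter. Let $j\colon N\to M$ be the ultrapower embedding and let $\delta$ be represented by the identity function, so that $j(\alpha)<\delta<j(\lambda)$ for all $\alpha<\lambda$. Then $j(\kappa_n)<\chi$, the model $M$ is closed under ${<}\kappa_n$-sequences in $N$, and $j$ fixes $\bM_{<n}$ and every condition in $\bM_{\leq n}$. Therefore, with the usual identification,
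\[j(\bM_{\leq n})=\bM_{\leq n}\times\Col(\kappa_{n-1},[\kappa_n,j(\kappa_n))).\]
The filter $G_{\leq n}\times(L\restriction j(\kappa_n))$ is generic for this forcing over $N$, hence over $M$, and it contains $j[G_{\leq n}]$. So in $W[K\times L]$ we can extend $j$ to $N[G_{\leq n}]=W[K]$. Since $j$ fixes the ordinals below $\kappa_n$, the set $\{X\in\mathcal P(\lambda)\cap W\mid\delta\in j(X)\}$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $T$ be a $\lambda$-tree in $W$. Since $\bT_0$ is trivial, $\bQ_0$ is just $\Col(\omega_1,[\kappa_0,\chi))^V$. It is still $\sigma$-closed in $W$, because $\bS\times\bM$ adds no countable sequences. By Lemmas~\ref{lem:ultrafilter} and~\ref{lem:spine}, $T$ has a spine in $W$ of some width $\theta<\mu$.

Let $\tau=(\theta^+)^W$, take $n\geq1$ with $\tau<\kappa_{n-1}$, and force over $W$ with $\bQ_n^\tau$. The coordinates of the generic filter are pairwise mutually generic for $\bQ_n$, and by Lemma~\ref{lem:cardinals} no $\tau$-sequences of ordinals are added. By Lemmas~\ref{lem:ultrafilter} and~\ref{lem:branch}, $T$ has a cofinal branch in $W$. So $\lambda=\aleph_{\omega+1}$ has the tree property in $W$.

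Now force over $W$ with $\Col(\omega,\omega_1)$. The ordinals below $\kappa_0=\aleph_2^W$ become countable and the cardinals from $\kappa_0$ on are preserved, so still $\mu=\aleph_\omega$ and $\lambda=\aleph_{\omega+1}$. Let $\tup{\cC_\alpha\mid\alpha<\lambda}=\bigcup S$. If $\alpha$ is a limit ordinal and $\cC_\alpha=\emptyset$, then $\cf^V\alpha<\kappa_0$, so $\alpha$ now has a cofinal subset of order type $\omega$. Put one such set into $\cC_\alpha$. These new clubs have no accumulation points, so clause (2) of Definition~\ref{def:S} remains true. The result is a $\square_{\mu,<\mu}$-sequence, and by Jensen's theorem there is a special $\aleph_{\omega+1}$-Aronszajn tree.
\end{proof}

The proof of the tree property is unchanged if $\bS$ and all the $\bT_n$ are replaced by the trivial forcing. So over the prepared model, the product of Levy collapses $\bM$ by itself forces the tree property at $\aleph_{\omega+1}$.

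\section{Open questions}
To complete the partial square we must collapse $\omega_1$. The proof therefore does not settle the following question from \cite{HM}.
\begin{question}
Can a cardinal-preserving forcing of size less than $\aleph_\omega$ destroy the tree property at $\aleph_{\omega+1}$?
\end{question}
The spines come from the supercompactness of $\kappa_0$ alone, and the other supercompact cardinals serve only to turn spines into branches.
\begin{question}
Can the conclusion of Theorem~\ref{thm:main} be forced from finitely many supercompact cardinals?
\end{question}

\end{document}
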